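\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Fourier bases of self-affine measures: a short proof]
{A short proof of the spectrality criterion for a class of planar
self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\in M_2(\Z)$ be expansive and let $D=\{0,\alpha,\beta,-\alpha-\beta\}$,
where $\alpha,\beta\in\Z^2$ are linearly independent. Chen, Liu and Wang proved
that the self-affine measure $\mu_{M,D}$ is spectral exactly when a linear
change of coordinates makes $(M,D)$ admissible. We give a short, self-contained
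proof, which needs no normal form for $D$ and treats all digit sets at once. It
passes through a third equivalent condition, $L\cap ML\subset 2L$, where $L$ is
the lattice generated by $D$.
\end{abstract}

\maketitle

\section{Introduction}

A compactly supported Borel probability measure $\mu$ on $\R^n$ is a
\emph{spectral measure} if $L^2(\mu)$ has an orthonormal basis of exponentials
$e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda$. The set
$\Lambda$ is then a \emph{spectrum} of $\mu$. The subject grew out of Fuglede's
work \cite{F} on spectral sets and tiles. Jorgensen and Pedersen \cite{JP}
brought fractals into it by finding a spectrum for a Cantor measure.

Many examples are self-affine. If $M\in M_n(\Z)$ is \emph{expansive} (its
eigenvalues lie outside the closed unit disc) and $D\subset\Z^n$ is finite, the
associated \emph{self-affine measure} \cite{H} is
\begin{equation}\label{1.1}
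\mu_{M,D}=\delta_{M^{-1}D}*\delta_{M^{-2}D}*\delta_{M^{-3}D}*\cdots,
\end{equation}
where $\delta_E$ is the uniform probability measure on $E$. Spectra for these
measures are usually built from the following finite data.

\begin{de}\label{def}
A pair $(M,D)$ is \emph{admissible} if $M$ is an expansive integer matrix,
$D\subset\Z^n$, and for some $S\subset\Z^n$ with $\#S=\#D$ the matrix
\begin{equation}\label{1.2}
\frac1{\sqrt{\#D}}\Bigl(e^{2\pi i\langle M^{-1}d,s\rangle}\Bigr)_{d\in D,\,s\in S}
\end{equation}
is unitary.
\end{de}

Admissible pairs generate spectral measures. This is due to {\L}aba and Wang
\cite{LW} on the line and to Dutkay, Haussermann and Lai \cite{DHL} in every
dimension. Converse statements depend on the digit set; for three digits in the
plane see \cite{AHT,LZWC}. This paper concerns the digit sets
\begin{equation}\label{1.3}
D=\{0,\alpha,\beta,-\alpha-\beta\},\qquad
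\alpha,\beta\in\Z^2\ \text{linearly independent}.
\end{equation}
We write $P$ for the matrix with columns $\alpha,\beta$, and $L=P\Z^2$ for the
lattice generated by $D$.

Chen, Liu and Wang \cite{CLW} determined when these digit sets give spectral
measures, and theirs is the only proof of the full result that we know. Two
recent general theorems cover special cases. A theorem of Wang and Tang
\cite{WT} excludes spectrality when $\det M$ is odd. The zero-counting criterion
of Liu and Zhou \cite{LZ} gives the necessity when $L=\Z^2$, but can be
inconclusive otherwise (Example \ref{ex2}).

Our aim is a short proof of the following theorem. The equivalence of (i) and
(iii) is the main result of \cite{CLW}, Theorem 1.3 there.

\begin{thm}\label{main}
Let $M\in M_2(\Z)$ be expansive and let $D$ be as in \eqref{1.3}. The following
are equivalent:
\begin{enumerate}[(i)]
\item $\mu_{M,D}$ is a spectral measure;
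\item $L\cap ML\subset 2L$;
\item $(QMQ^{-1},QD)$ is admissible for some invertible $Q\in M_2(\R)$.
\end{enumerate}
\end{thm}

The second result of that paper, \cite[Theorem 1.4]{CLW}, follows in a few lines.

\begin{thm}\label{main2}
If in addition $\det P$ is odd, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu_{M,D}$ is a spectral measure;
\item $M\in M_2(2\Z)$;
\item $M\{0,\frac12\}^2\subset\Z^2$;
\item $(M,D)$ is admissible.
\end{enumerate}
\end{thm}

All the analysis is contained in the next two statements, in which $M$ and $D$
are as in Theorem \ref{main}.

\begin{thm}\label{obs}
If there is a vector $x$ such that both $x$ and $Mx$ lie in $L\setminus2L$, then
$\mu_{M,D}$ is not a spectral measure.
\end{thm}

\begin{thm}\label{suf}
If $(M,D)$ is admissible, then $\mu_{M,D}$ is a spectral measure.
\end{thm}

Theorem \ref{suf} is a special case of the theorem of \cite{DHL}, which
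\cite{CLW} quotes at this point. A reader content to do the same may skip its
proof. We include one so that nothing rests on that deeper result. It is the
transfer operator argument of \cite{JP,LW,DJ}, and we claim no novelty for it.

The simplification is in the necessity, which rests on Theorem \ref{obs}. To
each of the first two factors in \eqref{1.1} we attach a finite family of
periodic sets of frequencies, called selections. If the measure is spectral, an
average of Bessel's inequality shows that every selection for the first factor
meets every selection for the second. But a vector $x$ as in Theorem \ref{obs}
cuts the plane into parallel strips, with a selection of one kind in the even
strips and a selection of the other kind in the odd strips.

The idea of selecting residue classes from a spectrum and forcing equality in a
weighted average comes from Deng and Li \cite{DL}. It is applied to the first
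factor in \cite[Lemma 3.5]{CLW}. What we add is its use on two factors at once,
the strip argument, and condition (ii) of Theorem \ref{main}. These replace the
normal form for $D$, the auxiliary Moran measure, the explicit residue systems,
the repeated decomposition of spectra, and the case analysis on the power of $2$
in $\det P$ that are used in \cite{CLW}. Theorem \ref{obs} has a one-dimensional
relative in \cite{DL2}, where spectrality of Moran-type Bernoulli convolutions
forces distinct $2$-adic valuations at distinct levels. Passing to the smallest
$M$-invariant lattice containing $D$ is a standard step, used for instance in
\cite{DHL}.

Section 2 contains three elementary lemmas. Theorems \ref{obs} and \ref{suf} are
proved in Section 3. In Section 4 we deduce Theorems \ref{main} and \ref{main2}
and work out two examples.

\section{Preliminaries}

From now on $M$ and $D$ are as in Theorem \ref{main}, $\mu=\mu_{M,D}$, and $M^*$
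is the transpose of $M$. For a measure $\nu$ put $\hat\nu(\xi)=\int e_\xi\,d\nu$,
and let $\mathcal Z(f)$ denote the zero set of $f$. We call $\Lambda$ an
\emph{orthogonal set} of $\nu$ if the $e_\lambda$, $\lambda\in\Lambda$, are
orthogonal in $L^2(\nu)$. This means that $\hat\nu(\lambda-\lambda')=0$ for all
distinct $\lambda,\lambda'\in\Lambda$.

\begin{lemma}[\cite{JP}]\label{JP}
Let $\Lambda$ be an orthogonal set of a compactly supported probability measure
$\nu$. Then $q(\xi)=\sum_{\lambda\in\Lambda}|\hat\nu(\xi-\lambda)|^2$ is
continuous and at most $1$. Moreover, $q\equiv1$ if and only if $\Lambda$ is a
spectrum of $\nu$.
\end{lemma}

\begin{proof}
The number $q(\xi)$ is the squared norm of the projection of the unit vector
$e_\xi$ onto the closed span of $\{e_\lambda:\lambda\in\Lambda\}$. The vectors
$e_\xi$ depend continuously on $\xi$, and they span a dense subspace of
$L^2(\nu)$ by the Stone--Weierstrass theorem.
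\end{proof}

Define the mask $m$ and the lattice $H$ by
\[
m(\xi)=\frac14\sum_{d\in D}e^{2\pi i\langle d,\xi\rangle},\qquad
H=\tfrac12P^{*-1}\Z^2
=\{\xi:2\langle y,\xi\rangle\in\Z\text{ for all }y\in L\}.
\]
Then $m$ is $2H$-periodic. Since $0\in D$, we have $|m(\xi)|=1$ only for
$\xi\in2H$.

\begin{lemma}\label{mask}
We have $\mathcal Z(m)=H\setminus2H$, and $\sum_{h\in H/2H}|m(\xi-h)|^2=1$ for
every $\xi\in\R^2$.
\end{lemma}

\begin{proof}
Put $a=2\pi\langle\alpha,\xi\rangle$ and $b=2\pi\langle\beta,\xi\rangle$. The
imaginary part of
\[
4m(\xi)=1+e^{ia}+e^{ib}+e^{-i(a+b)}
\]
is $4\sin\frac a2\sin\frac b2\sin\frac{a+b}2$. So if $m(\xi)=0$, one of the three
exponentials equals $1$, and the other two must then equal $-1$. Thus $a,b$ lie
in $\pi\Z$ but not both in $2\pi\Z$, that is, $\xi\in H\setminus2H$. Conversely,
$m$ vanishes at such points by substitution.

It follows that the four vectors $\frac12(e_h(d))_{d\in D}$, $h\in H/2H$, form an
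orthonormal basis of $\mathbb C^4$. Expanding the unit vector
$\frac12(e_\xi(d))_{d\in D}$ in this basis gives the identity.
\end{proof}

By \eqref{1.1}, for every $k\ge1$,
\begin{equation}\label{2.1}
\hat\mu(\xi)=m(M^{*-1}\xi)\cdots m(M^{*-k}\xi)\,\hat\mu(M^{*-k}\xi),
\end{equation}
and the last factor tends to $1$ as $k\to\infty$. The lattice
$G=(2\det P)^{-1}\Z^2$ contains $H$ and satisfies $M^*G\subset G$. Hence each
$H_j=M^{*j}H$ is a subgroup of finite index in $G$, and
\begin{equation}\label{2.2}
\mathcal Z(\hat\mu)=\bigcup_{j\ge1}(H_j\setminus2H_j)\subset G.
\end{equation}

We shall also use the lattice $K=L+ML$. It satisfies $L\subset K\subset\Z^2$, and
$MK\subset K$ because $M^2=(\operatorname{tr}M)M-(\det M)I$.

\begin{lemma}\label{even}
If $M\in M_2(2\Z)$ and $D$ is a complete residue system of $\Z^2$ modulo $2\Z^2$,
then $(M,D)$ is admissible.
\end{lemma}

\begin{proof}
Take $S=\frac12M^*\{0,1\}^2\subset\Z^2$. The matrix \eqref{1.2} has entries
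$\frac12(-1)^{\langle d,\varepsilon\rangle}$ with $d\in D$ and
$\varepsilon\in\{0,1\}^2$. This is the normalized character table of
$\Z^2/2\Z^2$, which is unitary.
\end{proof}

\section{Proofs of Theorems \ref{obs} and \ref{suf}}

For $j=1,2$, each coset of $H_j$ in $G$ consists of four cosets of $2H_j$. A
\emph{$j$-selection} is a subset of $G$ obtained by keeping exactly one of these
four in every coset of $H_j$. There are finitely many $j$-selections, and no two
points of a $j$-selection differ by an element of $H_j\setminus2H_j$.

\begin{proof}[Proof of Theorem \ref{obs}]
The theorem follows from two steps.

\smallskip
\textbf{Step 1.} \emph{If $\mu$ is spectral, then every $1$-selection $X_1$ meets
every $2$-selection $X_2$.}

Let $\Lambda$ be a spectrum, translated so that $0\in\Lambda$. Then
$\Lambda\subset G$ by \eqref{2.2}. Fix $\xi\in\R^2\setminus G$. Write
$\hat\mu=m_1m_2\hat\nu$, where $m_j=m\circ M^{*-j}$ and
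$\nu=\delta_{M^{-3}D}*\delta_{M^{-4}D}*\cdots$. Since
$\mathcal Z(m_j)=H_j\setminus2H_j$, neither $m_1$ nor $m_2$ vanishes at a
difference of two points of $X_1\cap X_2$. So $\Lambda\cap X_1\cap X_2$ is a
(possibly empty) orthogonal set of $\nu$, and Lemma \ref{JP} gives
\[
F(X_1,X_2):=\sum_{\lambda\in\Lambda\cap X_1\cap X_2}|\hat\nu(\xi-\lambda)|^2\le1.
\]

Now choose $X_1$ and $X_2$ at random. Independently for each $j$ and each coset
of $H_j$ in $G$, pick one of its four parts $g+2H_j$, with probability
$|m_j(\xi-g)|^2$. These four numbers are well defined by periodicity, add up to
$1$ by Lemma \ref{mask}, and are positive because $\xi-g\notin G$. A given
$\lambda\in G$ lies in $X_1\cap X_2$ with probability
$|m_1(\xi-\lambda)|^2|m_2(\xi-\lambda)|^2$. By Lemma \ref{JP}, the expected value
of $F$ is therefore
\[
\sum_{\lambda\in\Lambda}|m_1(\xi-\lambda)|^2|m_2(\xi-\lambda)|^2
|\hat\nu(\xi-\lambda)|^2=\sum_{\lambda\in\Lambda}|\hat\mu(\xi-\lambda)|^2=1.
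\]
As $F\le1$ and every pair $(X_1,X_2)$ has positive probability, $F(X_1,X_2)=1$
for every pair. In particular $X_1\cap X_2\ne\emptyset$.

\smallskip
\textbf{Step 2.} \emph{If $x,Mx\in L\setminus2L$, then some $1$-selection is
disjoint from some $2$-selection.}

Consider the linear form $f(g)=2\langle M^{-1}x,g\rangle$. For
$h=\frac12P^{*-1}k\in H$, where $k\in\Z^2$, we have
\[
f(M^*h)=\langle P^{-1}x,k\rangle,\qquad f(M^{*2}h)=\langle P^{-1}Mx,k\rangle.
\]
Both $P^{-1}x$ and $P^{-1}Mx$ lie in $\Z^2\setminus2\Z^2$. So for $j=1,2$, the
form $f$ is integer valued on $H_j$ and takes an odd value there. Consequently
the parity of the integer part $\lfloor f\rfloor$ is constant on each coset of
$2H_j$, while both parities occur on each coset of $H_j$. We can therefore choose
a $1$-selection on which $\lfloor f\rfloor$ is even and a $2$-selection on which
it is odd. They are disjoint.
\end{proof}

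\begin{proof}[Proof of Theorem \ref{suf}]
Take $S$ as in Definition \ref{def}, translated so that $0\in S$. Unitarity means
that $m(M^{*-1}(s-s'))=0$ for distinct $s,s'\in S$. By Lemma \ref{mask},
$M^{*-1}S$ is then a complete residue system of $H$ modulo $2H$. Hence for each
$\xi$ the four points $\tau_s\xi=M^{*-1}(\xi-s)$, $s\in S$, are distinct modulo
$2H$, and
\begin{equation}\label{3.1}
\sum_{s\in S}|m(\tau_s\xi)|^2=1.
\end{equation}
The dual lattice of $K=L+ML$ is $R=\{\xi:\xi\in2H,\ M^*\xi\in2H\}$. It satisfies
$\Z^2\subset R\subset2H$ and $M^*R\subset R$.

\smallskip
\textbf{Step 1.} \emph{An orthogonal set.}

Let $\Lambda$ consist of those $\lambda=\lambda_0\in R$ for which there are
digits $s_1,s_2,\ldots\in S$ such that all the points
$\lambda_k=\tau_{s_k}\lambda_{k-1}$ lie in $R$. Then $0\in\Lambda$, and $\Lambda$
is the disjoint union of the sets $s+M^*\Lambda$, $s\in S$. Distinct
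$\lambda,\lambda'\in\Lambda$ cannot have the same digits, for then the vectors
$M^{*-k}(\lambda-\lambda')$ would lie in $R\setminus\{0\}$ and tend to $0$. At
the first $k$ with $s_k\ne s_k'$,
\[
M^{*-k}(\lambda-\lambda')=M^{*-1}(s_k-s_k')+(\lambda_k-\lambda_k')
\in H\setminus2H.
\]
So $\Lambda$ is an orthogonal set of $\mu$ by \eqref{2.2}.

\smallskip
\textbf{Step 2.} \emph{Completeness.}

The function $q(\xi)=\sum_{\lambda\in\Lambda}|\hat\mu(\xi-\lambda)|^2$ equals $1$
on $\Lambda$. For $\lambda\in R$, \eqref{2.1} gives
$\hat\mu(\xi-s-M^*\lambda)=m(\tau_s\xi)\hat\mu(\tau_s\xi-\lambda)$, and hence
\begin{equation}\label{3.2}
q(\xi)=\sum_{s\in S}|m(\tau_s\xi)|^2q(\tau_s\xi).
\end{equation}
Suppose $q(\xi_0)<1$ for some $\xi_0$. The closure $T$ of the set of all points
$\tau_{s_k}\cdots\tau_{s_1}\xi_0$, $k\ge0$, is compact because
$\sum_j\|M^{*-j}\|<\infty$. Let $Y$ be the set where $q|_T$ attains its minimum.
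It is nonempty, compact and disjoint from $\Lambda$. Call $\tau_s\xi$ a
\emph{successor} of $\xi$ if $m(\tau_s\xi)\ne0$. By \eqref{3.1} and \eqref{3.2},
every point of $Y$ has a successor, and all its successors lie in $Y$.

If $\hat\mu(\xi)\ne0$ for some $\xi\in Y$, then $\tau_0^k\xi=M^{*-k}\xi\in Y$ for
all $k$. This gives $0\in Y$, which is false. Thus $Y\subset G$ by \eqref{2.2},
and so $Y$ is finite.

Let $\bar Y$ be the image of $Y$ in $\R^2/R$. Since $M^*\tau_s\xi\equiv\xi$
modulo $R$, we have $\bar Y\subset M^*\bar Y$, so $M^*$ permutes the finite set
$\bar Y$. Two successors of a point $\xi\in Y$ would give two classes with the
same image under $M^*$. Hence $\xi$ has exactly one successor $\xi'$. By
\eqref{3.1}, $|m(\xi')|=1$, so $\xi'\in2H$. The map $\xi\mapsto\xi'$ induces the
inverse permutation of $\bar Y$, so every class in $\bar Y$ contains such a
point $\xi'$. Therefore $Y+R\subset2H$, and also $M^*Y\subset Y+R\subset2H$. This
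says that $Y\subset R$. Following successors now shows that $Y\subset\Lambda$, a
contradiction. Hence $q\equiv1$, and $\Lambda$ is a spectrum by Lemma \ref{JP}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}

What remains is lattice arithmetic. Note that $(\det P)\Z^2\subset L$.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Let $n$ be the least positive integer with
$n\Z^2\subset L$. There is some $u\in n\Z^2\setminus2L$, since otherwise
$\frac n2\Z^2\subset L\subset\Z^2$ and $n/2$ would be a smaller such integer. As
$Mu\in n\Z^2\subset L$, Theorem \ref{obs} gives $Mu\in2L$.

Now let $x\in L$ with $Mx\in L$. One of $x$ and $x+u$ lies in $L\setminus2L$, so
by Theorem \ref{obs} one of $Mx$ and $Mx+Mu$ lies in $2L$. Either way $Mx\in2L$.

\smallskip
(ii)$\Rightarrow$(iii). By (ii), the formula
\[
\varphi(x+My)=x+2L\qquad(x,y\in L)
\]
gives a well-defined homomorphism of $K=L+ML$ onto $L/2L$. Its kernel has index
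$4$ and contains $2K$, so it equals $2K$. In particular $ML\subset2K$, whence
\[
MK=ML+M(ML)\subset2K+2MK=2K.
\]
Also $\varphi$ maps $D$ bijectively onto $L/2L$, so $D$ is a complete residue
system of $K$ modulo $2K$. Choose $Q$ with $QK=\Z^2$. Then
$QMQ^{-1}\in M_2(2\Z)$, and $QD$ is a complete residue system of $\Z^2$ modulo
$2\Z^2$. By Lemma \ref{even} this pair is admissible.

\smallskip
(iii)$\Rightarrow$(i). The set $QD$ is again of the form \eqref{1.3}, so
$\mu_{QMQ^{-1},QD}$ has a spectrum $\Lambda$ by Theorem \ref{suf}. By
\eqref{1.1}, this measure is the image of $\mu$ under $Q$. Hence $Q^*\Lambda$ is
a spectrum of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If (i) holds, Theorem \ref{main} gives
\[
(\det P)M\Z^2\subset L\cap ML\subset2L\subset2\Z^2,
\]
and (ii) follows because $\det P$ is odd. Conditions (ii) and (iii) both say that
the columns of $\frac12M$ are integer vectors. Since $\alpha$ and $\beta$ are
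independent modulo $2$, the set $D$ is a complete residue system modulo $2\Z^2$,
so (ii) implies (iv) by Lemma \ref{even}. Finally, (iv) implies (i) by Theorem
\ref{suf}.
\end{proof}

We close by putting the criterion in matrix form and applying it.

\begin{re}\label{rem}
Let $\Z_{(2)}$ be the ring of rationals with odd denominator, and put
$B=P^{-1}MP$. Then
\[
\mu_{M,D}\text{ is spectral}\iff B\in M_2(2\Z_{(2)}).
\]
Indeed, condition (ii) of Theorem \ref{main} reads $\Z^2\cap B\Z^2\subset2\Z^2$.
Suppose it holds, and let $t$ be the least positive integer with $tB\in M_2(\Z)$.
Then $tB\in M_2(2\Z)$, so $t$ is odd by minimality. Conversely, suppose
$tB\in M_2(2\Z)$ with $t$ odd. Every $v\in\Z^2\cap B\Z^2$ then has $tv\in2\Z^2$,
and hence $v\in2\Z^2$.
\end{re}

\begin{ex}\label{ex1}
Let
\[
M=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
P=\begin{pmatrix}p&w\\0&2^\eta r\end{pmatrix},
\]
with $p,r$ odd and $\eta\ge1$. Then $P=\operatorname{diag}(1,2^\eta)P_0$, where
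$P_0$ is invertible over $\Z_{(2)}$. By Remark \ref{rem}, $\mu_{M,D}$ is spectral
if and only if
\[
\begin{pmatrix}a&2^\eta b\\2^{-\eta}c&d\end{pmatrix}\in M_2(2\Z_{(2)}),
\]
that is, $a$ and $d$ are even and $2^{\eta+1}\mid c$. This recovers
\cite[Theorem 1.6]{CLW}.
\end{ex}

\begin{ex}\label{ex2}
Let $M=\left(\begin{smallmatrix}2&0\\1&2\end{smallmatrix}\right)$ and
$P=\operatorname{diag}(1,3)$. By Theorem \ref{main2}, $\mu_{M,D}$ is not
spectral. The criterion of \cite[Corollary 1.2]{LZ} would require that, for some
$n$, the zeros $z$ of $m$ with $m(M^{*k}z)\ne0$ for $1\le k<n$ occupy at most two
classes modulo $\Z^2$. Here the zeros are the points $z=(a/2,b/6)$ with
$a,b\in\Z$ not both even. If $3\nmid b$, then $M^*z\notin H$, and for $k\ge2$ the
point $M^{*k}z$ lies in $\frac13\Z^2$, which contains no zero of $m$. At least
six classes therefore remain for every $n$, and that criterion does not apply.
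\end{ex}

The proof uses the independence of $\alpha$ and $\beta$ to place the zeros of $m$
in a lattice. It does not address the question on collinear digit sets raised at
the end of \cite{CLW}.

\end{document}
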